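\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{introTheorem}{Theorem}
\newtheorem{introProposition}[introTheorem]{Proposition}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\norm}[1]{\lVert #1 \rVert}
\newcommand*{\inner}[2]{\langle #1 , #2 \rangle}
\newcommand*{\Lim}{\mathcal{L}}

\title{The unit distance dimension of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimension of a graph is the least $d$ such that its vertices can be placed at distinct points of $\R^d$ with all edges of length one. We prove that a planar graph with chromatic number $\chi$ has dimension at most $\chi+1$. This determines the largest dimension of a bipartite planar graph, which is $3$, and that of a $3$-colorable planar graph, which is $4$. The realizations carry no stress, so they survive any small change of the edge lengths. We also show that planar graphs of treewidth at most $4$ have dimension at most $4$, and that every planar graph is a faithful unit distance graph in $\R^5$.
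\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{realization} of a graph $G=(V,E)$ in $\R^d$ is a map $p:V\to\R^d$ which sends adjacent vertices to points at distance one. Erd\H{o}s, Harary and Tutte \cite{EHT} defined the \emph{dimension} $\dim G$ as the least $d$ for which $G$ has an injective realization in $\R^d$. An injective realization is called \emph{faithful} if the edges are the only pairs at distance one; see \cite{AK} for a comparison of the two notions.

The difficulty lies in injectivity. A coloring with $k$ colors folds $G$ onto a regular simplex of $\R^{k-1}$, but then whole color classes coincide. The classical remedy is to spread each class over its own circle, which gives $\dim G\le 2\chi(G)$ \cite{EHT}. One can also place the vertices one at a time on the sphere of radius $1/\sqrt2$, where unit distance means orthogonality. This gives $\dim G\le k+2$ for $k$-degenerate graphs, see \cite{ES,FKS}. Frankl, Kupavskii and Swanepoel \cite{FKS} obtained stronger results in terms of the maximum degree and of the number of edges.

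In this paper we study the dimension of planar graphs, where neither of the last two parameters is bounded. For planar graphs of chromatic number $2$, $3$ and $4$, the constructions above give the bounds $4$, $6$ and $7$, and we know of no better general bounds in the literature. The closest earlier result is the Steinitz theorem for ball-polyhedra of Almohammad, L\'angi and Nasz\'odi \cite{ALN}. It implies that the vertex--face incidence graph of a $3$-connected planar graph has an injective realization in $\R^3$.

Call a realization \emph{regular} if the differentials of the edge lengths are linearly independent at it. Our main result is the following.

\begin{introTheorem}\label{intro:main}
Every planar graph $G$ has a regular injective realization in $\R^{\chi(G)+1}$. In particular $\dim G\le\chi(G)+1$.
\end{introTheorem}

For two and three colors the bound is attained.

\begin{introProposition}\label{intro:sharp}
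The largest dimension of a bipartite planar graph is $3$. The largest dimension of a $3$-colorable planar graph is $4$.
\end{introProposition}

For four colors we do not obtain the exact value: the largest dimension of a planar graph is $4$ or $5$, and we cannot decide which. We do have two complements in that case.

\begin{introTheorem}\label{intro:four}
Let $G$ be a planar graph.
\begin{enumerate}
\item If $G$ has treewidth at most $4$, then it has a regular injective realization in $\R^4$. This dimension is optimal for the class.
\item In all cases, $G$ has a regular faithful realization in $\R^5$.
\end{enumerate}
\end{introTheorem}

The realizations are obtained by opening up folded ones. Most of the work concerns dimension four, where vertices must also be inserted at unit distance from three earlier points, some of which may be extremely close together. To guarantee that these insertions have real solutions, we keep the whole configuration near the sphere of radius $1/\sqrt2$, and we bound the radial component of the directions along which vertices collide.

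The paper is organized as follows. In \S\ref{s:geometry} we fix notations, explain how to unfold a vertex, and give the lower bounds. The bipartite case is treated in \S\ref{s:bipartite}. In \S\ref{s:structure} we describe three reductions of triangulations, and in \S\ref{s:four} we reverse each of them geometrically in $\R^4$. Finally, \S\ref{s:acyclic} relates regular realizations to acyclic colorings, which gives the results in $\R^5$.

\section{Geometry of realizations}\label{s:geometry}

\subsection{Notations}

All graphs are finite and simple, and all colorings are proper. For a graph $G=(V,E)$, consider the map
\[
\ell:(\R^d)^V\to\R^E,\qquad \ell(p)_{uv}=\norm{p_u-p_v}^2 .
\]
The realizations form the fiber of $\ell$ over $(1,\dots,1)$, and a realization is regular when $\ell$ is a submersion there. A \emph{stress} of $p$ is a family $\omega\in\R^E$ which satisfies the equilibrium condition
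\[
\sum_{v\,:\,uv\in E}\omega_{uv}\,(p_u-p_v)=0
\]
at every vertex $u$. The stresses form the orthogonal complement of the image of $\mathrm d\ell_p$, so $p$ is regular if and only if its only stress is zero.

We will use the following standard facts (compare \cite{AR}). Regularity is an open condition. It is preserved by passing to a subgraph, and by including $\R^d$ in a larger space. Near a regular realization $p$, the realizations form a manifold. Its tangent space at $p$ consists of the \emph{flexes}, that is, the $\dot p\in(\R^d)^V$ such that
\[
\inner{p_u-p_v}{\dot p_u-\dot p_v}=0\qquad\text{for all } uv\in E .
\]

\subsection{Unfolding a vertex}

Let $a$ and $b$ be distinct non-adjacent vertices of $G$. We write $G/ab$ for the graph obtained by identifying them to a single vertex $w$ and merging parallel edges, and $\pi$ for the quotient map on vertices. The next proposition is a version, with fixed edge lengths, of Whiteley's vertex splitting \cite{Whiteley}.

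\begin{proposition}\label{p:unfolding}
Let $S$ be the set of common neighbors of $a$ and $b$, and let $p$ be a regular injective realization of $G/ab$ in $\R^d$. Suppose that the vectors $p_s-p_w$, $s\in S$, are linearly independent, and let $\tau$ be a unit vector orthogonal to all of them.

Then there is a smooth curve $t\mapsto P(t)$ of realizations of $G$, regular and injective for small $t>0$, such that $P(0)=p\circ\pi$ and
\[
P_a(t)-P_b(t)=t\tau+O(t^2).
\]
\end{proposition}

\begin{proof}
We first check that $p\circ\pi$ is regular. Let $\omega$ be one of its stresses. Adding the values of $\omega$ on merged edges gives a stress of $p$, which must be zero. Hence $\omega$ is supported on the edges $as$ and $bs$ with $s\in S$, and $\omega_{bs}=-\omega_{as}$. Equilibrium at $a$ now reads $\sum_{s\in S}\omega_{as}(p_w-p_s)=0$, so $\omega=0$.

Next we look for a flex $\dot P$ of $p\circ\pi$ of the form
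\[
\dot P_a=\xi_w+\tau,\qquad \dot P_u=\xi_{\pi(u)}\quad(u\ne a),
\]
where $\xi$ is defined on the vertices of $G/ab$. An edge of $G$ not containing $a$, with image $uv$ in $G/ab$, imposes $\inner{p_u-p_v}{\xi_u-\xi_v}=0$. An edge $az$ imposes
\[
\inner{p_w-p_z}{\xi_w-\xi_z}=-\inner{p_w-p_z}{\tau}.
\]
For $s\in S$ the edges $as$ and $bs$ impose the same condition, by the choice of $\tau$. We thus have one equation for each edge of $G/ab$, and the system is solvable because $\mathrm d\ell_p$ is onto.

Since $p\circ\pi$ is regular, $\dot P$ is tangent to a curve $P(t)$ of regular realizations. The only vertices which coincide at $t=0$ are $a$ and $b$, and $\dot P_a-\dot P_b=\tau$.
\end{proof}

\subsection{Lower bounds}

Let $B_6$ be the hexagonal bipyramid, made of a $6$-cycle and two non-adjacent apexes joined to all vertices of the cycle. It is planar and $3$-colorable. It has treewidth at most $4$, since deleting the apexes leaves a cycle.

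\begin{proposition}\label{p:lower}
We have $\dim K_{2,3}\ge3$ and $\dim B_6\ge4$.
\end{proposition}

\begin{proof}
Two distinct unit circles in the plane share at most two points, which gives the first bound.

Suppose that $B_6$ has an injective realization in $\R^3$. The apexes are distinct, so the $6$-cycle lies on a circle of radius $\rho<1$. Each of its edges subtends the same central angle $\theta\in(0,\pi]$. By injectivity the cycle never turns back, so its vertices form an orbit of the rotation of angle $\theta$. This rotation has order $6$. Hence $\theta=\pi/3$ and $\rho=1$, a contradiction.
\end{proof}

\section{The bipartite case}\label{s:bipartite}

A \emph{quadrangulation} is a connected plane graph in which every facial walk has length four. Such a graph is bipartite. If a facial walk is not a cycle, it has the form $u,v,u',v$, where $u$ and $u'$ have degree one and $v$ has degree two. So in every quadrangulation other than the path on three vertices, the faces are bounded by $4$-cycles.

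\begin{lemma}\label{l:quadrangulate}
Every bipartite planar graph is a subgraph of a quadrangulation.
\end{lemma}

\begin{proof}
We may assume that there are at least three vertices. Fix a $2$-coloring, add edges to obtain a $2$-connected plane graph, and subdivide once each new edge whose ends have the same color. The result is bipartite, and its faces are bounded by cycles. If a face $v_1v_2\cdots v_m$ has length $m\ge6$, then $v_1v_4$ and $v_2v_5$ cannot both be edges, since they would cross outside the face. Draw a missing one inside the face, and repeat.
\end{proof}

The induction below uses the usual face contraction of quadrangulations, see \cite{NN}.

\begin{theorem}\label{t:bipartite}
Every bipartite planar graph has a regular injective realization in $\R^3$.
\end{theorem}

\begin{proof}
We show by induction on the number of vertices that every quadrangulation $G$ has a regular injective realization in $\R^3$ in which any two vertices of the same color are at distance less than one. For the path on three vertices, take two unit segments making a small positive angle.

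Otherwise, let $a,x,b,y$ be the vertices of a face, in cyclic order. Suppose that $a$ and $b$ have a common neighbor $z\notin\{x,y\}$. The path $azb$, closed by an arc through the face, separates $x$ from $y$. As $z$ has the same color as $x$ and $y$, the only common neighbors of $x$ and $y$ are then $a$ and $b$. So, after exchanging the two pairs if necessary, we may assume that the common neighbors of $a$ and $b$ are exactly $x$ and $y$.

Identifying $a$ and $b$ across the face removes this face and leaves the lengths of the others unchanged. Thus $G/ab$ is a quadrangulation. Let $p$ be the realization given by the induction hypothesis. Since $0<\norm{p_x-p_y}<1$, the unit vectors $p_x-p_w$ and $p_y-p_w$ are linearly independent. Apply Proposition~\ref{p:unfolding} with a unit vector $\tau\in\R^3$ orthogonal to both. For small $t>0$, the realization $P(t)$ has the required properties.
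\end{proof}

\section{Structure of the triangulations}\label{s:structure}

A \emph{triangulation} is a plane graph with $n\ge3$ vertices and $3n-6$ edges, so that all its faces are triangles. Let $\mathcal T$ be the class of triangulations which are $3$-colorable or have treewidth at most $4$.

\subsection{Completion}

For $3$-colorable graphs the following lemma goes back to Kr\'ol \cite{Krol}. We include the construction to make clear that it creates no parallel edges.

\begin{lemma}\label{l:triangulate}
Every planar graph which is $3$-colorable or has treewidth at most $4$ is a subgraph of a member of $\mathcal T$.
\end{lemma}

\begin{proof}
We may assume that there are at least three vertices. Biedl and Ruiz Vel\'azquez \cite{BR} proved that a planar graph of treewidth $k$ is a subgraph of a triangulation of treewidth at most $\max(k,3)$. This settles the second case.

In the first case, fix a $3$-coloring. Add edges to obtain a $2$-connected plane graph, and subdivide each new edge by a vertex whose color differs from those of its ends. Each face is now bounded by a cycle $v_1\cdots v_m$, and we fill it in two steps.

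First, for each $i$ modulo $m$, add a vertex $u_i$ adjacent to $v_i$ and $v_{i+1}$, with the remaining color. If $u_{i-1}$ and $u_i$ have different colors, join them. If they have the same color, add a vertex adjacent to $u_{i-1}$, $v_i$ and $u_i$, with the remaining color. The part of the face not yet triangulated is bounded by a chordless cycle.

Second, suppose that this cycle has length at least four. If three consecutive vertices have distinct colors, join the first to the third, and continue with the shorter chordless cycle. If there are no such vertices, the cycle uses only two colors, and we join it to a new vertex of the third color.
\end{proof}

\subsection{Three reductions}

Let $abc$ be a triangle of a graph. To \emph{attach an octahedron} along $abc$ is to add a new triangle $a'b'c'$ together with the six edges $a'b$, $a'c$, $b'a$, $b'c$, $c'a$, $c'b$. For $3$-colorable triangulations, the next proposition is essentially the inductive description of Batagelj \cite{Batagelj}.

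\begin{proposition}\label{p:reductions}
Let $T\in\mathcal T$ have at least four vertices. Then there is a smaller $T'\in\mathcal T$ such that one of the following holds.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $T'=T-v$, where the vertex $v$ has degree $3$.
\item\label{R2} $T'=(T-v)/ab$, where the vertex $v$ has degree $4$ and its neighbors are $a,x,b,y$ in cyclic order. The vertices $a$ and $b$ are non-adjacent, and their common neighbors in $T$ are exactly $x$, $y$ and $v$.
\item\label{R3} $T$ is obtained from $T'$ by attaching an octahedron.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the triangles of $T$ which enclose at least one vertex, choose one, $\Delta$, which encloses as few as possible. The outer face shows that such triangles exist. Let $T_0$ be the triangulation formed by $\Delta$ and everything inside it. By minimality, no triangle of $T_0$ other than $\Delta$ encloses a vertex.

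We claim that some vertex $v$ strictly inside $\Delta$ has degree at most $4$. If $T$ is $3$-colorable, the neighbors of each vertex of $T_0$ form a $2$-colored cycle, so all degrees in $T_0$ are even and at least $4$. Euler's formula gives $\sum(6-\deg)=12$ in $T_0$. Hence at least six of its vertices have degree $4$, and one of them is not on $\Delta$. Suppose now that $T$ has treewidth at most $4$. The claim is clear if $T_0$ has at most five vertices. Otherwise $T_0$ is a spanning subgraph of a $4$-tree, which has two non-adjacent vertices of degree $4$. One of these is not on $\Delta$.

If $v$ has degree $3$, we are in case \ref{R1}. So let $a,x,b,y$ be its four neighbors in cyclic order. If $a$ and $b$ were adjacent, the triangle $avb$ of $T_0$ would enclose $x$ or $y$. Thus $a$ and $b$ are non-adjacent, and so are $x$ and $y$.

Suppose that $a$ and $b$ have no common neighbor besides $x,y,v$. Then $T'=(T-v)/ab$ is obtained by contracting the edges $av$ and $vb$. It is planar and has two vertices and six edges fewer than $T$, so it is a triangulation. Its treewidth is at most that of $T$. Moreover, any $3$-coloring of $T$ gives $a$ and $b$ the same color, and so descends to $T'$. We are in case \ref{R2}. The same argument applies if $x$ and $y$ have no common neighbor besides $a,b,v$.

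It remains to consider the case where $a,b$ have a fourth common neighbor $z$, and $x,y$ have a fourth common neighbor $z'$. The cycle $avbz$ separates $x$ from $y$, so $z'=z$. One of $a,b$ lies strictly inside $\Delta$, so $z$ belongs to $T_0$. Hence $v,z,a,b,x,y$ span an octahedron in $T_0$. Its outer face is a triangle which encloses vertices, so this face is $\Delta$, and its seven other faces are empty. Thus $T_0$ is this octahedron. Deleting its three inner vertices gives case \ref{R3}.
\end{proof}

\section{Realizations in dimension four}\label{s:four}

The goal of this section is to realize every member of $\mathcal T$ in $\R^4$. The mere existence of a regular injective realization is too weak to be carried through the reductions, so we first introduce a stronger property.

\subsection{Admissible graphs}

To an injective map $p:V\to\R^4$ we associate its \emph{directions}
\[
\delta_{uv}=\frac{p_u-p_v}{\norm{p_u-p_v}}\in S^3\qquad(u\ne v).
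\]
Let $\Lim(G)$ be the closure of the set of pairs $(p,\delta)$ which come from regular injective realizations of $G$ in $\R^4$. At a point of $\Lim(G)$ the map $p$ is still a realization. It may be neither regular nor injective, but $\delta$ records how the vertices have collided. This device is borrowed from compactifications of configuration spaces, see \cite{Sinha}.

Let $\Sigma\subset\R^4$ be the sphere of radius $1/\sqrt2$ centered at the origin. Two points of $\Sigma$ are at distance one if and only if they are orthogonal. We say that $G$ is \emph{admissible} if some $(p,\delta)\in\Lim(G)$ satisfies
\begin{equation}\label{e:admissible}
p(V)\subset\Sigma,\qquad\text{and}\qquad \inner{\delta_{uv}}{p_u}^2\le\tfrac16\quad\text{whenever $u\ne v$ and $p_u=p_v$.}
\end{equation}
In that case $\Lim(G)$ is nonempty, so $G$ has a regular injective realization in $\R^4$. The triangle is admissible, as one sees by taking three orthogonal points of $\Sigma$.

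We need two elementary facts. The first one explains the constant $1/6$.

\begin{lemma}\label{l:elementary}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:cone} Let $q_1,q_2,q_3\in\Sigma$ be pairwise at distance one. If a unit vector $\tau$ is orthogonal to $q_1-q_2$ and $q_1-q_3$, then $\inner{\tau}{q_1}^2\le1/6$.
\item\label{i:diamond} Let $q_1q_2q_3$ and $q_1q_2q_4$ be equilateral triangles of side one in $\R^4$, with $0<\norm{q_3-q_4}<\sqrt3$. Then $q_1,q_2,q_3,q_4$ are affinely independent.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{i:cone}, the vectors $\sqrt2\,q_i$ are orthonormal and have the same inner product with $\tau$. Bessel's inequality gives $6\inner{\tau}{q_1}^2\le1$. In \ref{i:diamond}, if the four points were coplanar, then $q_4$ would be $q_3$ or its mirror image in the line $q_1q_2$. This mirror image is at distance $\sqrt3$ from $q_3$.
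\end{proof}

\subsection{Operations preserving admissibility}

In each of the next three proofs, $(p,\delta)$ denotes a point satisfying \eqref{e:admissible} for the smaller graph. We write $p^n$ for a sequence of regular injective realizations of that graph, with directions $\delta^n$, such that $(p^n,\delta^n)\to(p,\delta)$. Since $\Sigma$ has diameter $\sqrt2$, we may assume that all distances in $p^n$ are less than $\sqrt3$.

\begin{lemma}\label{l:insert}
Let $G'$ be admissible, and let $x,y$ be distinct neighbors of a vertex $w$ of $G'$. Let $G$ be obtained by adding a vertex $v$ adjacent to $w$, $x$ and $y$. Then $G$ is admissible.
\end{lemma}

\begin{proof}
Put $m^n=(p^n_x+p^n_y)/2$ and $m=(p_x+p_y)/2$. The points at distance one from $p^n_w$, $p^n_x$ and $p^n_y$ are the zeros of
\[
F^n(q)=\bigl(\norm{q-p^n_w}^2-1,\ \norm{q-p^n_x}^2-1,\ \inner{q-m^n}{\delta^n_{xy}}\bigr).
\]
Let $F$ be given by the same formula with the limit data $p_w,p_x,m,\delta_{xy}$. We first find a zero $q_0\in\Sigma$ of $F$ at which $\mathrm dF$ has rank three.

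Put $s=\inner{m}{\delta_{xy}}$, and let $\Pi$ be the plane orthogonal to $p_w$ and $p_x$. A point $q_0\in\Sigma$ is a zero of $F$ if and only if
\begin{equation}\label{e:zero}
q_0\in\Pi\qquad\text{and}\qquad\inner{q_0}{\delta_{xy}}=s .
\end{equation}
The rank condition means that $q_0-p_w$, $q_0-p_x$ and $\delta_{xy}$ are linearly independent.

Suppose that $p_x\ne p_y$. Then $\delta_{xy}$ is parallel to $p_x-p_y$, and $s=0$ because $\norm{p_x}=\norm{p_y}$. So \eqref{e:zero} has a solution $q_0\in\Sigma$. It is at distance one from $p_w$, $p_x$ and $p_y$, and the rank condition follows from Lemma~\ref{l:elementary}\ref{i:diamond}.

Suppose that $p_x=p_y$. Since $p^n_w$ is equidistant from $p^n_x$ and $p^n_y$, we have $\inner{p^n_w-m^n}{\delta^n_{xy}}=0$. In the limit,
\[
\inner{p_w}{\delta_{xy}}=\inner{p_x}{\delta_{xy}}=s .
\]
The projection of $\delta_{xy}$ to $\Pi$ therefore has squared norm $1-4s^2$. Hence \eqref{e:zero} has a solution $q_0\in\Sigma$ if and only if $s^2\le\frac12(1-4s^2)$. This is the inequality $s^2\le1/6$ provided by \eqref{e:admissible}. The vectors $q_0-p_w$ and $q_0-p_x$ are independent and both are orthogonal to $\delta_{xy}$, so the rank condition holds.

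In both cases, let $\tau$ be a unit vector spanning the kernel of $\mathrm dF_{q_0}$. Apply the implicit function theorem with parameters to the equations $F^n(q)=0$ and $\inner{q-q_0}{\tau}=t$. For $|t|$ small and $n$ large we get zeros $q^n(t)$ of $F^n$ such that
\[
q^n(t)\xrightarrow[n\to\infty]{}q(t),\qquad q(t)=q_0+t\tau+O(t^2).
\]
Fix $t>0$ small enough that $q(t)$ differs from $p_z$ for every vertex $z$ of $G'$. Extend $p^n$ by $p^n_v=q^n(t)$. For large $n$ this is an injective realization of $G$. By Lemma~\ref{l:elementary}\ref{i:diamond}, the three edge vectors at $v$ are independent. Any stress thus vanishes on these edges, and then on $G'$, so the realization is regular.

Letting $n\to\infty$, we obtain a point of $\Lim(G)$ which extends $(p,\delta)$ by
\[
p_v=q(t),\qquad\delta_{vz}=\frac{q(t)-p_z}{\norm{q(t)-p_z}} .
\]
Now let $t\to0^+$. As $\Lim(G)$ is closed, it contains an extension of $(p,\delta)$ with $p_v=q_0$, and with $\delta_{vz}=\tau$ whenever $p_z=q_0$. The vector $\tau$ is orthogonal to $q_0-p_w$ and $q_0-p_x$. By Lemma~\ref{l:elementary}\ref{i:cone}, this extension satisfies \eqref{e:admissible}.
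\end{proof}

\begin{lemma}\label{l:split}
Let $a,b$ be non-adjacent vertices of $G$ with exactly three common neighbors $x,y,v$, where $v$ is adjacent to $x$ and $y$. If $G/ab$ is admissible, then so is $G$.
\end{lemma}

\begin{proof}
Let $w$ be the merged vertex. By Lemma~\ref{l:elementary}\ref{i:diamond}, the vectors $p^n_x-p^n_w$, $p^n_y-p^n_w$ and $p^n_v-p^n_w$ are independent. Let $\tau^n\in\R^4$ be a unit vector orthogonal to them. After passing to a subsequence, $\tau^n$ converges to some $\tau$.

Apply Proposition~\ref{p:unfolding} to $p^n$ and $\tau^n$, and let $t\to0^+$. We get a point of $\Lim(G)$ with positions $p^n\circ\pi$, with direction $\tau^n$ for the pair $(a,b)$, and with the directions of $p^n$ for all pairs other than $\{a,b\}$. Letting $n\to\infty$ gives a point of $\Lim(G)$ with positions $p\circ\pi$.

For this point, condition \eqref{e:admissible} has to be checked only on the pair $\{a,b\}$, whose direction is $\pm\tau$. It follows from Lemma~\ref{l:elementary}\ref{i:cone} applied to the triangle $p_wp_xp_v$.
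\end{proof}

\begin{lemma}\label{l:octahedron}
If $G'$ is admissible and $G$ is obtained from $G'$ by attaching an octahedron along a triangle $abc$, then $G$ is admissible.
\end{lemma}

\begin{proof}
After composing the $p^n$ with isometries which tend to the identity, we may assume that $p^n$ agrees with $p$ on $a$, $b$ and $c$. The six points $\pm p_a,\pm p_b,\pm p_c$ form a regular octahedron of side one in a linear hyperplane $H$. Let $R_t$ be the rotation of angle $t$ of $\R^4$ about the affine plane through $p_a,p_b,p_c$. Extend $p^n$ to a realization of $G$ by
\[
p^n_{a'}=R_t(-p_a),\qquad p^n_{b'}=R_t(-p_b),\qquad p^n_{c'}=R_t(-p_c).
\]

Let $\omega$ be a stress of this realization. Rotate the equilibrium condition at $a'$ back by $R_{-t}$, and read it in the basis $p_a,p_b,p_c$ of $H$. This gives
\[
\omega_{a'b}=\omega_{a'b'},\qquad\omega_{a'c}=\omega_{a'c'},\qquad\omega_{a'b'}+\omega_{a'c'}=0 .
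\]
The analogous relations hold at $b'$ and $c'$. Any two of the numbers $\omega_{a'b'}$, $\omega_{b'c'}$, $\omega_{a'c'}$ thus have sum zero, so all three vanish. Hence $\omega$ vanishes on the nine new edges, and then on $G'$. The realization is regular.

The points $-p_a,-p_b,-p_c$ lie in $H$ but not in the plane fixed by $R_t$. Their velocities at $t=0$ are therefore nonzero and orthogonal to $H$. For fixed small $t>0$, the three new points differ from $p_z$ for every vertex $z$ of $G'$, so the realization is injective for large $n$.

Let $n\to\infty$ and then $t\to0^+$. We obtain a point of $\Lim(G)$ which extends $(p,\delta)$, with the new vertices at $-p_a,-p_b,-p_c\in\Sigma\cap H$. When one of them coincides with an old vertex, the corresponding direction is orthogonal to $H$. The inner product in \eqref{e:admissible} is then zero.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{t:four}
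Every planar graph which is $3$-colorable or has treewidth at most $4$ has a regular injective realization in $\R^4$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:triangulate}, it suffices to show that every $T\in\mathcal T$ is admissible. This holds for the triangle. Otherwise, take $T'$ from Proposition~\ref{p:reductions}; it is admissible by induction.

In case \ref{R1}, the neighbors of $v$ form a triangle, and Lemma~\ref{l:insert} applies. In case \ref{R2}, the graph $T/ab$ is obtained from $T'$ by adding the vertex $v$, adjacent to the merged vertex $w$ and to its two neighbors $x$ and $y$. So $T/ab$ is admissible by Lemma~\ref{l:insert}, which does not require planarity. Then $T$ is admissible by Lemma~\ref{l:split}. In case \ref{R3}, Lemma~\ref{l:octahedron} applies.
\end{proof}

Together with Theorem~\ref{t:bipartite} and Proposition~\ref{p:lower}, this proves Proposition~\ref{intro:sharp} and the first part of Theorem~\ref{intro:four}.

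\section{Relation to acyclic colorings}\label{s:acyclic}

A coloring is \emph{acyclic} if any two color classes induce a forest. We use the following result.

\begin{theorem}[Borodin \cite{Borodin}]\label{t:borodin}
Every planar graph has an acyclic coloring with five colors.
\end{theorem}

\subsection{From colorings to realizations}

An acyclic coloring gives a regular realization which uses only a few points. Stress-free frameworks on few points, with no condition on the edge lengths, were studied by Adiprasito and Nevo \cite{AN}.

\begin{lemma}\label{l:simplex}
If $G$ has an acyclic coloring with $k$ colors, then it has a regular realization in $\R^{k-1}$, not necessarily injective.
\end{lemma}

\begin{proof}
Send the color classes to the vertices of a regular simplex of side one. The edges of the simplex at any one of its vertices are linearly independent. So if $\omega$ is a stress, then for each vertex $u$ and each color $j$, the values of $\omega$ on the edges from $u$ to color $j$ have sum zero. The edges between two color classes form a forest. Removing its leaves one at a time shows that $\omega$ vanishes on it.
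\end{proof}

One more coordinate is enough to separate all the vertices.

\begin{proposition}\label{p:lift}
If $G$ has a regular realization in $\R^d$, not necessarily injective, then it has a regular faithful realization in $\R^{d+1}$.
\end{proposition}

\begin{proof}
Let $p$ be the given realization. Since $\ell$ is a polynomial map and a submersion at $p$, it has a real-analytic local section $\sigma$ with $\sigma(1,\dots,1)=p$. For $h$ in a small ball around $0$ in $\R^V$, put
\[
q(h)=\sigma\Bigl(\bigl(1-(h_a-h_b)^2\bigr)_{ab\in E}\Bigr),\qquad P_u(h)=\bigl(q_u(h),h_u\bigr)\in\R^{d+1}.
\]
Then $P(h)$ is a realization of $G$. It is regular if the ball is small enough, and it is injective whenever the numbers $h_u$ are distinct.

Let $u,v$ be distinct non-adjacent vertices. Taylor's formula for $\sigma$ gives constants $c_{ab}$ such that
\[
\norm{P_u(h)-P_v(h)}^2=\norm{p_u-p_v}^2+(h_u-h_v)^2+\sum_{ab\in E}c_{ab}(h_a-h_b)^2+O(\norm h^4).
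\]
Since $uv\notin E$, the coefficient of $h_uh_v$ is $-2$. This analytic function of $h$ is therefore not constant, and it takes the value one only on a set of measure zero. Hence $P(h)$ is faithful for almost every $h$ in the ball.
\end{proof}

\begin{corollary}\label{c:five}
A graph with an acyclic $k$-coloring has a regular faithful realization in $\R^k$. In particular, every planar graph has one in $\R^5$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{l:simplex}, Proposition~\ref{p:lift} and Theorem~\ref{t:borodin}.
\end{proof}

This is the second part of Theorem~\ref{intro:four}. It also completes the proof of Theorem~\ref{intro:main}. Indeed, the cases $\chi\le2$ and $\chi=3$ are Theorems~\ref{t:bipartite} and~\ref{t:four}, except for edgeless graphs, which are trivial. The case $\chi\ge4$ is Corollary~\ref{c:five}.

A submersion is an open map, and injectivity is an open condition. So Theorem~\ref{intro:main} has the following consequence.

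\begin{corollary}
For every planar graph $G$ there is $\varepsilon>0$ with the following property. Any assignment of lengths in $(1-\varepsilon,1+\varepsilon)$ to the edges of $G$ is realized by distinct points of $\R^{\chi(G)+1}$.
\end{corollary}

\subsection{The remaining case}

We do not know whether every planar graph has dimension at most $4$. Let us indicate where each of our two methods stops.

The induction of \S\ref{s:four} needs vertices of degree at most $4$. At a vertex of degree $5$, identifying two neighbors leaves four of them. Four points of $\Sigma$ have a common neighbor on $\Sigma$ only if they are linearly dependent, so the analogue of Lemma~\ref{l:insert} fails in general.

Lemma~\ref{l:simplex} does give a regular realization of every planar graph in $\R^4$, but it cannot always be perturbed to an injective one. For example, an acyclic $5$-coloring of the octahedron gives one pair of opposite vertices the same color, and their four common neighbors receive the other four colors. In every nearby realization these four points are affinely independent, so the two vertices still coincide.

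\begin{thebibliography}{99}

\bibitem{AN}
K.~Adiprasito and E.~Nevo, \emph{Rigidity with few locations}, Israel J. Math. \textbf{240} (2020), 711--723.

\bibitem{ALN}
S.~M. Almohammad, Z.~L\'angi, and M.~Nasz\'odi, \emph{An analogue of a theorem of Steinitz for ball polyhedra in $\R^3$}, Aequationes Math. \textbf{96} (2022), 403--415.

\bibitem{AK}
N.~Alon and A.~Kupavskii, \emph{Two notions of unit distance graphs}, J. Combin. Theory Ser. A \textbf{125} (2014), 1--17.

\bibitem{AR}
L.~Asimow and B.~Roth, \emph{The rigidity of graphs}, Trans. Amer. Math. Soc. \textbf{245} (1978), 279--289.

\bibitem{Batagelj}
V.~Batagelj, \emph{Inductive definition of two restricted classes of triangulations}, Discrete Math. \textbf{52} (1984), 113--121.

\bibitem{BR}
T.~Biedl and L.~E. Ruiz Vel\'azquez, \emph{Drawing planar 3-trees with given face areas}, Comput. Geom. \textbf{46} (2013), 276--285.

\bibitem{Borodin}
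O.~V. Borodin, \emph{On acyclic colorings of planar graphs}, Discrete Math. \textbf{25} (1979), 211--236.

\bibitem{EHT}
P.~Erd\H{o}s, F.~Harary, and W.~T. Tutte, \emph{On the dimension of a graph}, Mathematika \textbf{12} (1965), 118--122.

\bibitem{ES}
P.~Erd\H{o}s and M.~Simonovits, \emph{On the chromatic number of geometric graphs}, Ars Combin. \textbf{9} (1980), 229--246.

\bibitem{FKS}
N.~Frankl, A.~Kupavskii, and K.~J. Swanepoel, \emph{Embedding graphs in Euclidean space}, J. Combin. Theory Ser. A \textbf{171} (2020), 105146.

\bibitem{Krol}
M.~Kr\'ol, \emph{On a sufficient and necessary condition of 3-colorableness for the planar graphs. I}, Prace Nauk. Inst. Mat. Fiz. Teoret. Politechn. Wroc{\l}aw. \textbf{6} (1972), 37--40.

\bibitem{NN}
S.~Negami and A.~Nakamoto, \emph{Diagonal transformations of graphs on closed surfaces}, Sci. Rep. Yokohama Nat. Univ. Sect. I \textbf{40} (1993), 71--97.

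\bibitem{Sinha}
D.~P. Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. (N.S.) \textbf{10} (2004), 391--428.

\bibitem{Whiteley}
W.~Whiteley, \emph{Vertex splitting in isostatic frameworks}, Structural Topology \textbf{16} (1990), 23--30.

\end{thebibliography}

\end{document}
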